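\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bethe equation modulo a prime]
{Bethe Equation at $\Delta=0$, Reduction Modulo a Prime,\\
and Completeness of Bethe Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bethe equation of the homogeneous periodic
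spin-$\frac12$ XXZ chain, with no twist and no regularization.
For odd length $L$ and any number $M$ of reversed spins, we prove that
it has exactly $\binom LM$ admissible off-diagonal solutions, and that
their Bethe vectors form a basis, whenever $L/\Delta$ is not an
algebraic integer. For instance, the Bethe ansatz in its original form
is complete at $\Delta=2$ for every odd length. In this criterion $L$
cannot be replaced by a proper divisor. For the isotropic chain, which
the criterion excludes, a congruence modulo $2$ bounds the multiplicity
of every Bethe root in terms of the power of $2$ dividing $L$.
For odd $L$ the bound is $4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

The completeness problem asks whether the solutions of the Bethe
equation account for all the eigenvectors of a spin chain. Beginning
with Bethe's paper \cite{Be}, most of the evidence has been
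combinatorial. Kuniba and Nakanishi \cite{KN1,KN2} obtained such
evidence for the homogeneous periodic $U_q(X_n^{(1)})$ chains. From the
limit $q\to0$ of the Bethe equation they derived an integer $R(\nu,N)$
for each string pattern $N$. Granted the Kirillov--Reshetikhin
conjecture, which is now a theorem, they showed that these integers add
up to the weight multiplicities. This completeness is formal. The
integers can be negative, and they are known to count solutions only
under several additional hypotheses \cite[Remark 3.3]{KN2}.

The rigorous completeness theorems usually modify the question in one of
two ways. The first is to deform the chain by a generic twist and by
inhomogeneities \cite{LS,TV}. The second is to replace the Bethe
equation by a Wronskian relation between polynomials, whose roots are
allowed to be repeated or singular \cite{MTV,CLV}. Neither determines
how many solutions the equation of \cite{KN2} itself has at a given
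value of $q$. The difficulties are discussed in \cite{EKS,FM,Ba,HNS}.

In this paper we determine this number for $X_n=A_1$, spin $\frac12$ and
odd length, for all $q$ outside an explicit set. Like \cite{KN2}, we
start from a point where the equation can be solved. We measure the
distance to that point $p$-adically, and this is what gives results at
prescribed values of $q$.

\subsection{Bethe equation and Bethe vectors}

Let $0\le M\le L$, and let $q\in\bC^\times$ with $q^2\ne1$. For the
quantum space $(\bC^2)^{\otimes L}$, the Bethe equation of \cite{KN2} is
\begin{equation}\label{eq:bax}
(x_jq-1)^L\prod_{k=1}^M(x_j-x_kq^2)
=-(x_j-q)^L\prod_{k=1}^M(x_jq^2-x_k),\qquad 1\le j\le M.
\end{equation}

\begin{defn}
A solution of (\ref{eq:bax}) is {\em admissible\/} if none of the
factors in (\ref{eq:bax}) vanishes; in particular $x_j\neq0$.
It is {\em off-diagonal\/} if $x_1,\dots,x_M$ are distinct.
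Solutions are counted up to permutations.
\end{defn}

We set
\begin{gather*}
\Delta=\frac{q+q^{-1}}2,\qquad \sigma=(-1)^{M-1},\qquad
z_j=\frac{x_jq-1}{x_j-q},\\
s(z,w)=1+zw-2\Delta z,\qquad S(z,w)=\frac{s(z,w)}{s(w,z)}.
\end{gather*}
Then $s(z,z)=(z-q)(z-q^{-1})$ and
\begin{equation*}
x_j-x_kq^2=\frac{q(1-q^2)\,s(z_k,z_j)}{(z_j-q)(z_k-q)}.
\end{equation*}
Hence the admissible solutions of (\ref{eq:bax}) correspond bijectively
to the solutions of
\begin{equation}\label{eq:baz}
z_j^L=\sigma\prod_{k\ne j}S(z_j,z_k),\qquad 1\le j\le M,
\end{equation}
such that $z_j\ne0$ and $s(z_j,z_k)\ne0$ for all $j,k$, including $j=k$.

Let $V_M\subset(\bC^2)^{\otimes L}$ be the weight space with $M$
reversed spins. It has a basis indexed by their positions
$n=(n_1,\dots,n_M)$, $1\le n_1<\dots<n_M\le L$. The
{\em Bethe vector\/} $\psi(z)\in V_M$ has the components
\begin{equation}\label{eq:psi}
\psi_n(z)=\sum_{\pi\in\mathfrak S_M}\sgn(\pi)
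\prod_{j<k}s(z_{\pi(j)},z_{\pi(k)})\prod_{j=1}^Mz_{\pi(j)}^{n_j}.
\end{equation}
For an admissible off-diagonal solution, $\psi(z)$ is either zero or an
eigenvector of the periodic Hamiltonian
$-\frac12\sum_i(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}
+\Delta\sigma^z_i\sigma^z_{i+1})$ and of the six-vertex transfer matrix
\cite{YY,Li}. Up to a normalization which does not depend on the
solution, the eigenvalue of the transfer matrix is the polynomial $T(x)$
defined by
\begin{gather}
T(x)Q(x)=\varphi(x)Q(q^{-2}x)+c\,\varphi(q^{-2}x)Q(q^2x),\label{eq:TQ}\\
Q(x)=\prod_{j=1}^M(x-x_j),\qquad
\varphi(x)=(xq-1)^L,\qquad c=q^{L-2M}.\notag
\end{gather}
Note that (\ref{eq:bax}) says precisely that the RHS of (\ref{eq:TQ})
vanishes at each $x_j$.

\subsection{Completeness of the XXZ Bethe vectors}

In the present case, the formal completeness of \cite{KN1,KN2} is the
identity $\sum_NR(\nu,N)=\binom LM$, where $N$ runs over the string
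patterns with $M$ roots. Our main theorem shows that this sum is the
actual number of solutions.

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
\text{$L$ is odd, $\Delta\ne0$, and $L/\Delta$ is not an algebraic
integer.}
\end{equation}
Then the following hold for every $0\le M\le L$.

(i) The Bethe equation (\ref{eq:bax}) has exactly $\binom LM$ admissible
off-diagonal solutions.

(ii) Their Bethe vectors form a basis of\/ $V_M$.

(iii) Their eigenvalues $T(x)$ are distinct.
\end{thm}

Thus no singular, repeated or infinite root is needed for any
eigenvector.

\begin{cor}\label{cor:cases}
For odd $L$, the conclusions of Theorem \ref{thm:main} hold in each of
the following cases.

(a) $\Delta=a/b\neq0$ in lowest terms, and $a$ does not divide $L$.
For example, $\Delta$ is a nonzero even integer.

(b) $q=a/b\neq0$ in lowest terms, and $a^2+b^2$ does not divide $2L$.

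(c) $q=e^{\pi\sqrt{-1}/6}$, and $3$ does not divide $L$.

(d) $q$ is transcendental.
\end{cor}

\begin{proof}
In (a)--(c), $L/\Delta$ equals $bL/a$, $2abL/(a^2+b^2)$ and $2L/\sqrt3$,
respectively. In (d) it is transcendental.
\end{proof}

\begin{rem}
Corwin, Elsaesser and Saenz \cite{CES} construct the right number of
solutions with distinct entries near the free fermion point $\Delta=0$,
and reduce their completeness to an explicit inversion formula. Case (d)
can also be reached by ordinary perturbation from $\Delta=0$. The new
content of Theorem \ref{thm:main} is the explicit condition
(\ref{eq:cond}), which does not involve $M$ and can hold at one value of
$\Delta$ for all odd $L$.
\end{rem}

\begin{rem}
For every odd $L\ge3$, completeness fails at $\Delta=-L/(L-2)$
(Proposition \ref{prop:sharp}). Therefore $L/\Delta$ in (\ref{eq:cond})
cannot be replaced by $d/\Delta$ for a proper divisor $d$ of $L$.
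\end{rem}

\subsection{Repeated roots of the XXX Bethe equation}

The isotropic chain, $\Delta=1$, does not satisfy (\ref{eq:cond}).
Here Mukhin, Tarasov and Varchenko \cite{MTV} proved the following for
$M\le L/2$. The highest weight eigenlines of the transfer matrix in
$V_M$ correspond bijectively to the monic polynomials $Q(u)$ of degree
$M$ for which
\begin{equation}\label{eq:wrxxx}
Q(u)P(u+1)-Q(u+1)P(u)=u^L
\end{equation}
has a polynomial solution $P(u)$. The zeros of $Q$ are
$\frac12-\sqrt{-1}\lambda_j$, where the $\lambda_j$ are the usual Bethe
roots. The following ``Pauli principle'' is part of the completeness
conjecture of Hao, Nepomechie and Sommese, who checked it numerically
for $L\le14$.

\begin{conj}[\cite{HNS}]\label{conj:HNS}
The zeros of every such $Q$ are simple.
\end{conj}

We prove a weaker statement, which is uniform in $M$.

\begin{thm}\label{thm:xxx}
Let $P,Q\in\bC[u]$ satisfy (\ref{eq:wrxxx}), and let $2^a$ be the
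largest power of $2$ dividing $L$.

(i) Every zero of $Q$ has multiplicity at most $2^{a+1}+2$.
In particular, the multiplicity is at most $4$ if $L$ is odd.

(ii) If $L$ is odd and $Q(1-u)=\pm Q(u)$, then the multiplicity is at
most $2$.
\end{thm}

The Heisenberg chain of $\ell$ sites with free ends is governed by the
symmetric solutions of (\ref{eq:wrxxx}) with $L=2\ell+1$ \cite{BGJN}.
So (ii) applies to that chain for every length.

These results fall short of the whole completeness problem.
Theorem \ref{thm:main} does not cover even $L$, higher spins, or
$X_n\ne A_1$, and Conjecture \ref{conj:HNS} is not proved here.

Sections \ref{sec:delta0}--\ref{sec:complete} contain the proof of
Theorem \ref{thm:main}. By reducing the Bethe equation modulo a suitable
prime, we show that the Bethe vectors span $V_M$
(Theorem \ref{thm:span}). A Wronskian relation then bounds the number of
solutions from above (Theorem \ref{thm:upper}). Section \ref{sec:xxx},
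which uses neither of these results, derives Theorem \ref{thm:xxx} from
a congruence modulo $2$ (Proposition \ref{prop:cong}). The idea of
proving that solutions are simple by reduction modulo a prime is
familiar from Gleason's argument in complex dynamics \cite{DH}.

\section{Bethe equation at $\Delta=0$}\label{sec:delta0}

In this section we prove

\begin{thm}\label{thm:span}
Under the condition (\ref{eq:cond}), the Bethe vectors of the admissible
off-diagonal solutions span $V_M$.
\end{thm}

We may assume $M\ge1$. The condition (\ref{eq:cond}) implies $q^2\ne1$.

\subsection{Choice of a prime}

Let $|\cdot|$ denote the $p$-adic absolute value on $\Qpbar$.

\begin{lem}\label{lem:prime}
Under the condition (\ref{eq:cond}), there are a prime $p$ and a field
isomorphism $\bC\simeq\Qpbar$ for which
\begin{equation}\label{eq:small}
|\Delta|<|L|\le1.
\end{equation}
\end{lem}

\begin{proof}
An algebraic number is an algebraic integer if and only if all its
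images in all the fields $\Qpbar$ have absolute value at most $1$.
So, for algebraic $\Delta$, some embedding $\bQ(\Delta)\to\Qpbar$ gives
$|L/\Delta|>1$. For transcendental $\Delta$, take any $p$ and send
$\Delta$ to a sufficiently small transcendental element of $\bQ_p$.
In both cases the embedding extends to an isomorphism, because $\bC$ and
$\Qpbar$ are algebraically closed and have the same uncountable
cardinality.
\end{proof}

Theorem \ref{thm:span} is an algebraic statement, so we may prove it
over $\Qpbar$ assuming (\ref{eq:small}). Let $K$ be a finite extension
of $\bQ_p$ which contains $\Delta$ and the $L$-th roots of unity.
Let $\cO$ be its ring of integers, $\varpi$ a uniformizer, and
$\Bbbk=\cO/\varpi\cO$. We will use the formula
\begin{equation}\label{eq:S}
S(z,w)=1+\frac{2\Delta(w-z)}{1+zw-2\Delta w}
\end{equation}
and the normalized components
\begin{equation*}
\tilde\psi_n(z)=\psi_n(z)\prod_{j<k}(1+z_jz_k)^{-1}.
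\end{equation*}
At $\Delta=0$, the equation (\ref{eq:baz}) becomes $z_j^L=\sigma$, and
$\tilde\psi_n$ becomes $\det(z_k^{n_j})$.

\subsection{The case $p\ne2$}

If $p$ divides $L$, the solutions of $z^L=\sigma$ collide modulo
$\varpi$. We therefore lift the whole coordinate ring rather than the
individual solutions. The following piece of standard commutative
algebra is proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:lift}
Let $U,G_1,\dots,G_M\in\cO[z_1,\dots,z_M]$, and set
\begin{align*}
R&=\cO[z_1,\dots,z_M,U^{-1}]/(G_1,\dots,G_M),\\
\Sol&=\{\,z\in\Qpbar^{\,M}\mid |U(z)|=1,\ \text{and }
|z_j|\le1,\ G_j(z)=0\text{ for all }j\,\}.
\end{align*}
Suppose that $R/\varpi R$ is finite-dimensional over $\Bbbk$ and that
$\det(\partial G_j/\partial z_l)$ has no zero on $\Sol$. If some
elements of $R$ are linearly independent over $\Bbbk$ in $R/\varpi R$,
then they are linearly independent over $\Qpbar$ as functions on $\Sol$.
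\end{lem}

We apply it to
\begin{align*}
G_j&=z_j^L\prod_{k\ne j}s(z_k,z_j)-\sigma\prod_{k\ne j}s(z_j,z_k),\\
U&=\prod_jz_j\prod_{j,k}(1+z_jz_k)\,s(z_j,z_k).
\end{align*}
Then $\Sol$ consists of admissible solutions, possibly including
diagonal ones, and $\tilde\psi_n$ defines an element of $R$.

\begin{lem}\label{lem:fiber}
We have
$R/\varpi R=\Bbbk[z_1,\dots,z_M]/(z_1^L-\sigma,\dots,z_M^L-\sigma)$.
\end{lem}

\begin{proof}
Modulo $\varpi$ we have $s(z,w)\equiv1+zw$, so
$G_j\equiv(z_j^L-\sigma)\prod_{k\ne j}(1+z_jz_k)$. It remains to see
that $U$ is already invertible in the ring on the RHS. This is clear for
the factors $z_j$. Since $L$ is odd, $1+z_jz_k$ divides $1+(z_jz_k)^L$.
The latter equals $2$ in that ring, and $p\ne2$.
\end{proof}

\begin{lem}\label{lem:jac}
The determinant\/ $\det(\partial G_j/\partial z_l)$ has no zero on
$\Sol$.
\end{lem}

\begin{proof}
At a point of $\Sol$, after rescaling its rows and columns by nonzero
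numbers, the Jacobian matrix has the entries
\begin{equation*}
L\delta_{jl}-\sum_{k\ne j}z_l\frac{\partial}{\partial z_l}
\log S(z_j,z_k).
\end{equation*}
By (\ref{eq:S}), $S(z_j,z_k)$ lies in $1+\Delta\,\cO[z,U^{-1}]$.
Hence the sum has absolute value at most $|\Delta|$.
By (\ref{eq:small}), the determinant of this matrix has absolute value
$|L|^M\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span} for $p\ne2$]
By Lemma \ref{lem:fiber}, the monomials $z_1^{m_1}\cdots z_M^{m_M}$ with
$1\le m_j\le L$ form a basis of $R/\varpi R$. The image of
$\tilde\psi_n$ in this ring is $\det(z_k^{n_j})$. These determinants are
nonzero, and for different $n$ they involve disjoint sets of basis
monomials. So they are linearly independent.

By Lemmas \ref{lem:lift} and \ref{lem:jac}, the matrix
$(\tilde\psi_n(z))_{n,\,z\in\Sol}$ has rank $\binom LM$. In other words,
the vectors $\psi(z)$, $z\in\Sol$, span $V_M$. Since (\ref{eq:psi}) is
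antisymmetric in $z$, the diagonal solutions give the zero vector and
can be omitted.
\end{proof}

\subsection{The case $p=2$}

Now $|L|=1$, but $1+z_jz_k$ need not be a unit. Put $\delta=|\Delta|<1$.
The $L$ solutions of $\zeta^L=\sigma$ are distinct modulo $\varpi$.
Choose $M$ of them, $\zeta_1,\dots,\zeta_M$, and call $\{j,k\}$ a
{\em pair\/} if $j\ne k$ and $\zeta_j\zeta_k=1$. Each index belongs to
at most one pair. Let $\cB\subset\cO^M$ be the set defined by
\begin{equation*}
|z_j-\zeta_j|\le\delta\ \text{ for all $j$},\qquad
|z_jz_k-1|\le|2|\delta\ \text{ for all pairs $\{j,k\}$}.
\end{equation*}
It contains $(\zeta_j)$, and it is complete for the metric
\begin{equation*}
d(z,z')=\max\Bigl(\max_j|z_j-z_j'|,\
\max_{\text{pairs}}\,|z_jz_k-z_j'z_k'|/|2|\Bigr).
\end{equation*}

\begin{lem}\label{lem:two}
The set $\cB$ contains an admissible off-diagonal solution $z$, and
$\tilde\psi_n(z)\equiv\det(\zeta_k^{n_j})$ modulo $\varpi$.
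\end{lem}

\begin{proof}
Let $z,z'\in\cB$ and $j\ne k$, and write $S_{jk}(z)=S(z_j,z_k)$.
If $\{j,k\}$ is not a pair, then $\zeta_j\zeta_k$ is a nontrivial root
of unity of odd order, so $1+z_jz_k$ is a unit. By (\ref{eq:S}),
\begin{equation}\label{eq:est1}
|S_{jk}(z)-1|\le|2|\delta,\qquad
|S_{jk}(z)-S_{jk}(z')|\le|2|\delta\,d(z,z').
\end{equation}
If $\{j,k\}$ is a pair, then $(1+z_jz_k)/2$ is a unit, and it changes by
at most $d(z,z')$ from $z$ to $z'$. Canceling $2$ in the fraction in
(\ref{eq:S}), we get
\begin{equation}\label{eq:est2}
|S_{jk}(z)-1|\le\delta,\qquad
|S_{jk}(z)-S_{jk}(z')|\le\delta\,d(z,z').
\end{equation}

As $L$ is odd, $y\mapsto y^L$ is an isometric automorphism of the group
$1+\varpi\cO$. Using its inverse, we define
\begin{equation*}
\Psi_j(z)=\zeta_j\prod_{k\ne j}S_{jk}(z)^{1/L}.
\end{equation*}
For a pair $\{j,k\}$ we have $\zeta_j\zeta_k=1$ and $S_{jk}S_{kj}=1$.
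So the product $\Psi_j\Psi_k$ contains only factors which obey
(\ref{eq:est1}). It follows from (\ref{eq:est1}) and (\ref{eq:est2})
that $\Psi$ maps $\cB$ to itself and
$d(\Psi(z),\Psi(z'))\le\delta\,d(z,z')$. Hence $\Psi$ has a fixed point
$z$. It solves (\ref{eq:baz}), and its coordinates are distinct modulo
$\varpi$.

We claim that
\begin{equation}\label{eq:est3}
|1+z_jz_k|\ge|2|>|2\Delta|\qquad\text{for all $j,k$}.
\end{equation}
For $j\ne k$ this was shown above. If $\zeta_j^2\ne1$, then $1+z_j^2$ is
a unit. If $\zeta_j^2=1$, then $j$ belongs to no pair. In that case
$|z_j-\zeta_j|\le|2|\delta$ by (\ref{eq:est1}), and so $|1+z_j^2|=|2|$.

By (\ref{eq:est3}), $s(z_j,z_k)/(1+z_jz_k)\equiv1$ modulo $\varpi$ for
all $j,k$. This gives both the admissibility and the congruence for
$\tilde\psi_n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span} for $p=2$]
Lemma \ref{lem:two} attaches a solution to each $M$-element subset of
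$\{\zeta\mid\zeta^L=\sigma\}$. Modulo $\varpi$, the square matrix of
their normalized Bethe vectors is the $M$-th exterior power of the
Vandermonde matrix $(\zeta^m)_{1\le m\le L,\ \zeta^L=\sigma}$.
That matrix is invertible over $\Bbbk$.
\end{proof}

\section{Counting of off-diagonal solutions}\label{sec:count}

We return to the field $\bC$. Throughout this section we assume that
\begin{equation}\label{eq:odd}
\text{$L$ is odd, $q^2\neq1$, and $q^m\ne1$ for every odd integer $m$.}
\end{equation}
Then $c=q^{L-2M}$ is not an integer power of $q^2$.

\subsection{Baxter polynomials}

\begin{defn}
A monic polynomial $Q(x)$ of degree $M$ is a {\em Baxter polynomial\/}
if it is prime to $Q(q^2x)$ and divides the RHS of (\ref{eq:TQ}).
\end{defn}

An admissible off-diagonal solution is the set of zeros of a Baxter
polynomial. In general, a Baxter polynomial may have multiple zeros.

\begin{thm}\label{thm:upper}
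There are at most $\binom LM$ Baxter polynomials of degree $M$, and
different ones have different quotients $T(x)$ in (\ref{eq:TQ}).
\end{thm}

\subsection{Proof of Theorem \ref{thm:upper}}

For polynomials $Q$ and $P$, put
\begin{equation*}
\cW(Q,P)(x)=c\,P(x)Q(q^2x)-P(q^2x)Q(x).
\end{equation*}
The next lemma is the partial fraction construction of Pronko and
Stroganov \cite{PS}.

\begin{lem}\label{lem:P}
For each Baxter polynomial $Q$ there is a polynomial $P$ such that
$\cW(Q,P)=\varphi$.
\end{lem}

\begin{proof}
Let $F(x)=\varphi(x)/(Q(x)Q(q^2x))$. By (\ref{eq:TQ}), the function
\begin{equation}\label{eq:reg}
c^{-1}F(x)+F(q^{-2}x)=\frac{T(x)}{c\,Q(q^2x)Q(q^{-2}x)}
\end{equation}
is regular at the zeros of $Q$. Let $g$ be the sum of the principal
parts of $c^{-1}F$ at these zeros, and set
\begin{equation*}
E(x)=F(x)-c\,g(x)+g(q^2x).
\end{equation*}
At the zeros of $Q$, the function $E(x)$ is regular by construction, and
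$E(q^{-2}x)$ is regular by (\ref{eq:reg}). So $E$ is a polynomial.
Since $c\ne q^{2k}$ for all $k$, there is a polynomial $r$ with
$c\,r(x)-r(q^2x)=E(x)$. Then $P=(g+r)Q$ has the required property.
\end{proof}

For nonzero $Q$ and $P$, the coefficient of $x^{\deg Q+\deg P}$ in
$\cW(Q,P)$ is a nonzero multiple of $cq^{2\deg Q}-q^{2\deg P}\ne0$.
Restricted to $\deg Q\le M$ and $\deg P\le L-M$, the bilinear map $\cW$
therefore defines a morphism
\begin{equation*}
\bP^M\times\bP^{L-M}\longrightarrow\bP^L.
\end{equation*}
The hyperplane class pulls back to the ample class of bidegree $(1,1)$,
so the fibers are finite. Each fiber is an intersection of $L$ divisors
of this class. By B\'ezout's theorem it has at most $\binom LM$ points.
By Lemma \ref{lem:P}, different Baxter polynomials give different points
of the fiber over $\varphi$. This proves the first assertion.

Next, suppose that the Baxter polynomials $Q_1$ and $Q_2$ have the same
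$T$. Put $\Omega(x)=Q_1(x)Q_2(q^2x)-Q_2(x)Q_1(q^2x)$. Eliminating $T$
from (\ref{eq:TQ}), we obtain
\begin{equation*}
\varphi(x)\,\Omega(q^{-2}x)=c\,\varphi(q^{-2}x)\,\Omega(x).
\end{equation*}
If $\Omega\ne0$, the leading coefficients give
$q^{L+2M-2\deg\Omega}=1$, contrary to (\ref{eq:odd}). So $\Omega=0$.
As $Q_1(x)$ is prime to $Q_1(q^2x)$, it divides $Q_2(x)$, and therefore
$Q_1=Q_2$. \qed

\section{Completeness of Bethe vectors}\label{sec:complete}

\subsection{Proof of Theorem \ref{thm:main}}

If $q\ne1$ is a root of unity of odd order, then
$2\Delta=q^{-1}(1-q^4)/(1-q^2)$ is an algebraic unit, and $L/\Delta$ is
an algebraic integer. Hence (\ref{eq:cond}) implies (\ref{eq:odd}).

By Theorem \ref{thm:upper} there are at most $\binom LM$ admissible
off-diagonal solutions. By Theorem \ref{thm:span} their Bethe vectors
span $V_M$, which has dimension $\binom LM$. This proves (i) and (ii).
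Assertion (iii) is the second half of Theorem \ref{thm:upper}. \qed

\subsection{An exceptional anisotropy}

\begin{prop}\label{prop:sharp}
Let $L\ge3$ be odd, $M=2$, and $\Delta=-L/(L-2)$. Then (\ref{eq:bax})
has fewer than $\binom L2$ admissible off-diagonal solutions.
\end{prop}

\begin{proof}
Here $q$ is real and $q\ne\pm1$, so (\ref{eq:odd}) holds.
For $Q=(x-1)^2$, the RHS of (\ref{eq:TQ}) is $q^{-4}$ times
\begin{equation*}
(xq-1)^L(x-q^2)^2+(x-q)^L(xq^2-1)^2.
\end{equation*}
The two terms cancel at $x=1$, because $L$ is odd. Their logarithmic
derivatives at $x=1$ agree if and only if $L(q+1)^2=2(q^2+1)$, that is,
$L(\Delta+1)=2\Delta$. This holds for our $\Delta$. So $(x-1)^2$ is a
Baxter polynomial. It does not come from an off-diagonal solution, and
Theorem \ref{thm:upper} leaves room for at most $\binom L2-1$ others.
\end{proof}

\section{Bethe equation at $\Delta=1$}\label{sec:xxx}

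The interaction enters (\ref{eq:S}) through $2\Delta$. Modulo $2$, the
isotropic chain is therefore also close to the free fermion point.
The estimate (\ref{eq:est2}) no longer gives a contraction, but a
congruence survives.

\subsection{Basic congruence}

In this section $L\geq1$ is arbitrary, and we identify $\bC$ with
$\overline{\bQ}_2$. Let $\|\cdot\|$ be the Gauss norm. On a polynomial
it is the largest absolute value of a coefficient, and it extends
multiplicatively to rational functions. A bar denotes the reduction of a
rational function of norm at most $1$; it is a rational function over
$\overline{\mathbb F}_2$. The norm is invariant under integer shifts of
$u$. By writing a rational function $g$ as a quotient of polynomials,
one sees that
\begin{equation}\label{eq:taylor}
\|g'\|\le\|g\|,\qquad
\|g(u+m)-g(u)-mg'(u)\|\le|m|^2\|g\|\qquad(m\in\mathbb Z).
\end{equation}

Let $P$ and $Q$ satisfy (\ref{eq:wrxxx}). After multiplying them by
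reciprocal constants, we may assume $\|Q\|=1$. Define
\begin{align*}
W(u)&=Q(u)P'(u)-Q'(u)P(u),\\
t(u)&=Q(u)P(u+2)-Q(u+2)P(u).
\end{align*}
The polynomial $t(u)$ is the transfer matrix eigenvalue, up to a shift
of $u$. We also put $D(u)=u^L+(u+1)^L\in\mathbb F_2[u]$.

\begin{prop}\label{prop:cong}
The polynomials $t$ and $2W$ have norm at most $1$, and
\begin{equation}\label{eq:cong}
\bar t(u)=D(u)\frac{\bar Q(u)}{\bar Q(u+1)},\qquad
\overline{2W}=\bar t+\bar t\,'.
\end{equation}
\end{prop}

We recover the derivative as the $2$-adic logarithm of a shift.
This is a standard device of $p$-adic interpolation (cf.\ \cite{Po});
see \cite{KM} for a recent use of $2$-adic interpolation in a problem on
roots of polynomials.

\begin{proof}
Let $f=P/Q$, and let $\nabla$ be the operator
$(\nabla g)(u)=g(u+2)-g(u)$. By (\ref{eq:wrxxx}),
\begin{equation*}
h:=\nabla f=\frac{u^L}{Q(u)Q(u+1)}+\frac{(u+1)^L}{Q(u+1)Q(u+2)}.
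\end{equation*}
So $\|h\|\le1$. We have $t=Q(u)Q(u+2)h$ and $\bar Q(u+2)=\bar Q(u)$.
This gives $\|t\|\le1$, $\bar t=\bar Q^2\bar h$, and the first formula
in (\ref{eq:cong}).

By (\ref{eq:taylor}), $\|\nabla g\|\le|2|\,\|g\|$. For a positive
integer $m$, the binomial theorem gives
\begin{equation*}
\frac{f(u+2m)-f(u)}m=\sum_{k=0}^{m-1}\binom{m-1}k\frac{\nabla^kh}{k+1}.
\end{equation*}
The terms with $k\ge2$ have norm at most $|2^k/(k+1)|\le|2|$.
Take for $m$ a large power of $2$. By (\ref{eq:taylor}), the LHS then
differs from $2f'$ by a function of norm at most $|2|$. The term with
$k=1$ is $(m-1)\nabla h/2$, which reduces to $\bar h'$. Consequently
$\|2f'\|\le1$ and $\overline{2f'}=\bar h+\bar h'$.

Finally, $W=Q^2f'$, and $(\bar Q^2)'=0$ in characteristic $2$. Hence
$\overline{2W}=\bar Q^2(\bar h+\bar h')=\bar t+\bar t\,'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:xxx}}

\begin{lem}\label{lem:order}
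Let $0\ne g\in\overline{\mathbb F}_2[u]$ have order $e\ge0$ at a point
$\xi$. Then $g+g'$ has order $e-1$ at $\xi$ if $e$ is odd, and order at
most $e+1$ if $e$ is even.
\end{lem}

\begin{proof}
The odd case is clear. For even $e$, write $g=(u-\xi)^eg_1$.
Then $g+g'=(u-\xi)^e(g_1+g_1')$. Second derivatives vanish in
characteristic $2$, so $(g_1+g_1')'=g_1'$. If $g_1+g_1'$ vanishes at
$\xi$, then $g_1'(\xi)=g_1(\xi)\ne0$, and that zero is simple.
\end{proof}

A zero of $Q$ of multiplicity $r$ is a zero of $W$ of multiplicity at
least $r-1$. It is thus enough to bound the number of zeros of $W$ in
each residue class and in the region $|u|>1$.

Subtracting a multiple of $Q$ from $P$, we may assume
$\deg P\ne\deg Q$. Then $W$ and the LHS of (\ref{eq:wrxxx}) both have
degree $\deg P+\deg Q-1$. So $\deg W=L$.

Write $L=2^aL_0$. Then $D=(u^{L_0}+(u+1)^{L_0})^{2^a}$ has degree
$L-2^a$, and each of its zeros has multiplicity $2^a$.
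By (\ref{eq:cong}),
\begin{equation*}
\deg\overline{2W}=\deg\bar t=L-2^a,\qquad
\bar t(u)\,\bar t(u+1)=D(u)^2.
\end{equation*}
The first relation shows that $W$ has exactly $2^a$ zeros with $|u|>1$.
The second shows that $\bar t$ has order at most $2^{a+1}$ at every
point. By Lemma \ref{lem:order} and (\ref{eq:cong}), $\overline{2W}$ has
order at most $2^{a+1}+1$ at every point. This order is the number of
zeros of $W$ in the corresponding residue class, counted with
multiplicity. This proves (i).

Under the assumption of (ii) we have $a=0$ and
$\bar Q(u+1)=\bar Q(u)$. So $\bar t=D$, which has only simple zeros.
By Lemma \ref{lem:order}, each residue class contains at most one zero
of $W$, and there is just one zero with $|u|>1$. Thus $W$ has only
simple zeros, which proves (ii). \qed

\appendix

\section{Proof of Lemma \ref{lem:lift}}\label{sec:app}

Let $A$ be the $\varpi$-adic completion of $R$. Then
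$A/\varpi A=R/\varpi R$. By completeness, lifts of a basis of this
quotient generate $A$ as an $\cO$-module. So $A$ is finite over $\cO$,
and the map $R\to A$ is surjective.

The ring $A$ is the product of the completions of $R$ at the finitely
many maximal ideals which contain $\varpi$. At such an ideal, the local
ring of $\cO[z,U^{-1}]$ is regular of dimension $M+1$. The elements
$G_1,\dots,G_M,\varpi$ form a system of parameters there, hence a
regular sequence. So $\varpi$ is not a zero divisor in $A$, and $A$ is
free over $\cO$. Elements which are independent in $R/\varpi R$ thus
extend to a basis of $A$, and remain independent in
$A\otimes_\cO\Qpbar$.

The algebra $A\otimes_\cO\Qpbar$ is a finite-dimensional quotient of
$R\otimes_\cO\Qpbar$. Its points belong to $\Sol$, because $z_j$ and
$U^{\pm1}$ are integral over $\cO$ in $A$. By the Jacobian criterion,
the local ring of $R\otimes_\cO\Qpbar$ at each point of $\Sol$ is
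$\Qpbar$. Therefore $A\otimes_\cO\Qpbar$ is the algebra of functions on
a subset of $\Sol$, and the lemma follows. \qed

\end{document}
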